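\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmlet}{Theorem}
\renewcommand{\thethmlet}{\Alph{thmlet}}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\wh}{\widehat}

\title{Pencils of cuspidal curves and the del Pezzo staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
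McDuff and Siegel proved that every corner of the infinite staircase of a monotone rigid del Pezzo surface is realized by a rational algebraic curve with a prescribed cusp. We give a short proof which works with linear systems on the surface itself. The outer corner curves come from a dimension count of Peng and a linear recursion on homology classes. The inner corner curves are then written down in terms of the outer ones, either as members of a pencil or by factoring polynomials $t^n-\zeta$. The proof needs no birational twists, almost toric fibrations or deformation theory. It also shows that one Puiseux pair suffices at every inner corner.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Brief summary}

The central result of \cite{MS} attaches two families of rational algebraic curves to each of the six rigid del Pezzo surfaces:
\begin{enumerate}[label=(\alph*)]
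\item the outer corner curves \cite[Thm.~B]{MS}, which obstruct symplectic embeddings of ellipsoids;
\item the inner corner curves \cite[Thm.~E]{MS}, which produce such embeddings.
\end{enumerate}
There the second family is found in singular toric surfaces, one for each corner, and is then deformed into a smoothing. Our starting observation is that it can instead be read off from the equations of the first family. In this paper:
\begin{itemize}
\item We reprove both theorems, for all six surfaces. The tools are Riemann--Roch, adjunction and the implicit function theorem.
\item We sharpen the second theorem by removing the extra Puiseux pair which it allows for two of the surfaces.
\end{itemize}
The outer corners are treated in \S\ref{sec:outer}. In \S\ref{sec:pencils} we show that consecutive outer corner curves span a pencil of unicuspidal curves, which settles the inner corners for four of the surfaces. In \S\ref{sec:three} the same pencils serve as coordinates in which we parametrize the inner corner curves of the other two.

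\subsection{Context and motivation}

\subsubsection{Staircases and cuspidal curves}

Throughout, $M$ is a \textbf{rigid del Pezzo surface} over $\C$, that is, $\CP^1\times\CP^1$ or the blowup $\Bl^j\CP^2$ of the plane at $0\le j\le 4$ points, no three collinear. We give it the monotone symplectic form with $[\omega_M]=c_1(M)$. Its ellipsoid embedding function $c_M(a)$ is the infimum of those $\lambda$ for which $E(\frac1\lambda,\frac a\lambda)$ embeds symplectically in $M$. The graph of $c_M$ begins with an infinite staircase, by \cite{McSch} for $\CP^2$ and by \cite{CHMP} in general.

We need only the coordinates of the corners, which are given in \cite{CHMP} as follows. Take $K$, $J$ and the initial terms from Table~\ref{tab:g}, and define $g_k$ for all $k\in\Z$ by $g_{k+2J}=Kg_{k+J}-g_k$. Here $K+2$ is the degree of $M$, and $J$ is called the number of strands. Put
\[
p_k:=g_{k+J},\qquad q_k:=g_k,\qquad s_k:=p_k+q_k,\qquad h_k:=p_k/s_k .
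\]
For $k\ge0$, the $k$th \textbf{outer corner} and the $k$th \textbf{inner corner} are the points
\[
\Big(\frac{p_k}{q_k},\,h_k\Big)=\Big(\frac{h_k}{1-h_k},\,h_k\Big)
\qquad\text{and}\qquad
\Big(\frac{h_k}{1-h_{k+1}},\,h_k\Big).
\]

\begin{table}[ht]
\centering\small
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
$M$ & $\CP^2$ & $\CP^1\times\CP^1$ & $\Bl^1\CP^2$ & $\Bl^2\CP^2$ & $\Bl^3\CP^2$ & $\Bl^4\CP^2$\\\hline\hline
$K$ & 7&6&6&5&4&3\\\hline
$J$ & 2&2&3&3&2&2\\\hline
$g_0,\dots,g_{2J-1}$ & 2,1,1,2 & 1,1,1,3 & 1,1,1,1,2,4 & 1,1,1,1,2,3 & 1,1,1,2 & 1,2,1,3\\\hline
\end{tabular}
\caption{Staircase data from \cite{CHMP}.}\label{tab:g}
\end{table}

Curves are algebraic, reduced and irreducible. For coprime $p,q\ge1$, a \textbf{$(p,q)$ cusp} is a curve germ topologically equivalent to $\{x^p=y^q\}$; it is a smooth point if $p$ or $q$ is $1$. A curve with such a point is \textbf{$(p,q)$-unicuspidal} if it is smooth elsewhere. The \textbf{index} of a rational curve $C$ with a $(p,q)$ cusp is $2(c_1([C])-p-q)$.

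\subsubsection{Earlier constructions}

In $\CP^2$ both families predate the staircase. Kashiwara \cite{Kas} found pencils whose special members are supported on the outer corner curves and whose other members are the inner corner curves (see also \cite{BLMN}). These pencils are the model for \S\ref{sec:pencils}. Orevkov \cite{Ore} obtained the outer corner curves by iterating a birational map associated with a nodal cubic.

McDuff and Siegel \cite{MS} extend Orevkov's map to every $M$ and apply it to seed curves built case by case. Koll\'ar \cite{Kol} explains this map by Geiser involutions. The outer corner curves also arise from $\Q$-Gorenstein pencils \cite{MS}, scattering diagrams \cite{MS24} and cluster mutations \cite{MS26}. The closest antecedent of our treatment of them is Peng's numerical criterion \cite[Prop.~2.22]{Peng}. Proposition~\ref{prop:criterion} below and the dimension count in its proof are due to Peng. We include a complete proof, and our addition at the outer corners is the linear recursion which supplies the required classes.

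For the inner corners of all six surfaces, the only earlier proof we know is that of \cite{MS}. It combines the polygon mutations of \cite{CHMP}, curves in singular toric surfaces, the existence of global $\Q$-Gorenstein smoothings, automatic transversality, and a comparison between smoothings and almost toric fibrations. Sections~\ref{sec:pencils} and~\ref{sec:three} replace all of these, and they are the main new part of this paper.

Several auxiliary ideas are borrowed. The pairing in \S\ref{subsec:lattice} is a bilinear version of the resolution pairing of \cite{MS26}, and our bookkeeping imitates helices of exceptional collections \cite{KN}. Lemmas~\ref{lem:chart} and~\ref{lem:exchange} are elementary forms of the charts and exchange relations of cluster geometry \cite{GHK,MS26}; for $\CP^2$ compare the formulas in \cite{KV}. We do not use any results of these papers.

\subsection{Main results}

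The following two theorems contain Theorems B and E of \cite{MS} respectively.

\begin{thmlet}\label{thm:outer}
For each rigid del Pezzo surface $M$ and each $k\ge0$, there is an index zero $(p_k,q_k)$-unicuspidal rational algebraic curve $C\subset M$, and it satisfies $p_k/([\omega_M]\cdot[C])=h_k$.
\end{thmlet}

\begin{thmlet}\label{thm:inner}
Let $M$ be a rigid del Pezzo surface, and write its $k$th inner corner as $(P/Q,h_k)$ with $P,Q\ge1$ coprime.
\begin{enumerate}[label=(\alph*)]
\item If $J=2$, there is an index two $(P,Q)$-unicuspidal rational algebraic curve $C\subset M$ with $[C]\cdot[C]=PQ$ and $[C]=c\PD[\omega_M]$, where $c=\frac{PQ}{P+Q+1}=Qh_k$.
\item If $J=3$, there is a rational algebraic curve $C\subset M$ with a $(P,Q)$ cusp such that $[C]\cdot[C]\ge PQ$ and $[C]=Qh_k\PD[\omega_M]$.
\end{enumerate}
\end{thmlet}

\begin{rmk}
In \cite[Thm.~E(b)]{MS} the class is $\kappa Qh_k\PD[\omega_M]$ for some integer $\kappa\ge1$, and the cusp has a second Puiseux pair if $\kappa\ge2$. Theorem~\ref{thm:inner}(b) says that $\kappa=1$ is always possible. As in \cite{MS}, these curves are only weakly sesquicuspidal: we do not claim that their other singularities are nodes.
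\end{rmk}

\begin{rmk}
The curves are converted into lower and upper bounds for $c_M$ by the obstruction theorem of \cite{MS23} and the inflation theorem \cite[Thm.~A]{MS}. We neither use nor reprove those symplectic results, nor the results of \cite{MS} on curves outside these six staircases.
\end{rmk}

\section{Outer corner curves and a linear recursion}\label{sec:outer}

This section proves Theorem~\ref{thm:outer}. We fix local notation in \S\ref{subsec:local}, reduce the existence of a curve to that of a homology class in \S\ref{subsec:criterion}, and produce the classes in \S\ref{subsec:lattice}.

\subsection{Weights at the node of an anticanonical curve}\label{subsec:local}

Fix an irreducible anticanonical curve $\N\subset M$ with a node $o$. On $\Bl^j\CP^2$ one can place the blown up points on the smooth part of a nodal cubic and take its proper transform. On $\CP^1\times\CP^1$ one can take the closure of $\{u^2+v^2=u^2v^2\}$. We identify $\Pic M$ with $H_2(M)$ and denote a divisor and its class by the same letter. Thus $\N=\PD[\omega_M]$ is very ample and $\N\cdot\N=K+2$. Let $\nu$ be a section with divisor $\N$.

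Choose holomorphic coordinates $x,y$ at $o$ with $\N=\{xy=0\}$, and view sections near $o$ as power series. For coprime $p,q\ge1$, give $x^iy^j$ the weight $qi+pj$, and let $v_{p,q}(f)$ be the least weight of a term of $f$. This is additive under products. We call $f$ a \textbf{$(p,q)$-germ} if
\[
f=\alpha x^p+\beta y^q+(\text{terms of weight}>pq),\qquad \alpha\beta\ne0 .
\]

We use three standard facts (see \cite{Wall}). A $(p,q)$-germ is irreducible, and its zero set has a parametrization in which $x,y$ vanish to orders $q,p$. Any branch with such a parametrization is a $(p,q)$ cusp. The $\delta$-invariant of this cusp is $\frac12(p-1)(q-1)$. By adjunction, a curve $C$ with a $(p,q)$ cusp at $o$ therefore satisfies
\begin{equation}\label{eq:adj}
C\cdot C-pq\ \ge\ \N\cdot C-p-q-1 .
\end{equation}
If equality holds, then $C$ is rational and unicuspidal, so that $C\smallsetminus\{o\}\cong\C$.

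\begin{lemma}\label{lem:leading}
Let $f$ be a $(p,q)$-germ and let $P,Q\ge1$ be coprime. Then $v_{P,Q}(f)=\min(Qp,Pq)$. The unique term of least weight is a multiple of $x^p$ if $p/q<P/Q$, and a multiple of $y^q$ if $p/q>P/Q$. The local intersection number of $f$ with any $(P,Q)$-germ is at least $\min(Qp,Pq)$.
\end{lemma}

\begin{proof}
Each term $x^iy^j$ of $f$ satisfies $\frac ip+\frac jq\ge1$ and has weight $Qp\cdot\frac ip+Pq\cdot\frac jq$. This gives the first two claims. For the last, substitute the parametrization of the $(P,Q)$-germ into $f$.
\end{proof}

\subsection{From homology classes to curves}\label{subsec:criterion}

\begin{prop}[{Peng, cf.\ \cite[Prop.~2.22]{Peng}}]\label{prop:criterion}
Let $p,q\ge1$ be coprime with $p^2-Kpq+q^2<0$, and let $A\in\Pic M$ satisfy $\N\cdot A=p+q$ and $A\cdot A=pq-1$. Up to scale there is exactly one nonzero section $\sigma$ of $A$ with $v_{p,q}(\sigma)\ge pq$. It is a $(p,q)$-germ, and its divisor is a rational unicuspidal curve which meets $\N$ only at $o$.
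\end{prop}

\begin{proof}
We have $h^2(A)=h^0(-\N-A)=0$, because $\N\cdot(-\N-A)<0$. Riemann--Roch gives
\[
h^0(A)\ge1+\tfrac12(A\cdot A+\N\cdot A)=\tfrac12(p+1)(q+1).
\]
The rectangle $[0,p]\times[0,q]$ has two lattice points on its diagonal $qi+pj=pq$, and half of the others lie below it. So there are $\frac12(p+1)(q+1)-1$ monomials of weight less than $pq$, and $\sigma$ exists.

Write the divisor of any such $\sigma$ as $n\N+C$, where $C$ is effective and does not contain $\N$. Let $f$ be a local equation of $C$, and let $a,b$ be the vanishing orders of $f(x,0)$ and $f(0,y)$. Both $qa$ and $pb$ are at least $v_{p,q}(f)\ge pq-n(p+q)$. Hence
\[
p+q-n(K+2)\;=\;\N\cdot C\;\ge\;a+b\;\ge\;p+q-n\,\frac{(p+q)^2}{pq}.
\]
By hypothesis $(p+q)^2/pq<K+2$. So $n=0$, $a=p$, $b=q$, and $C\cap\N=\{o\}$. In particular $\sigma$ is a $(p,q)$-germ. Every component of $C$ meets the ample curve $\N$ and so passes through $o$, where $C$ has a single reduced branch. Thus $C$ is reduced and irreducible, and it gives equality in \eqref{eq:adj}. Finally, two independent choices of $\sigma$ would have a nonzero combination with no $x^p$ term, which we have just excluded.
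\end{proof}

\subsection{The staircase classes}\label{subsec:lattice}

Consider the lattice
\[
\Lambda:=\{(A;p,q)\in\Pic M\oplus\Z^2 \mid \N\cdot A=p+q\},
\]
which is isomorphic to $\Pic M\oplus\Z$ by forgetting $q$. We write its elements as $d=(A_d;p_d,q_d)$. Define a bilinear form and an automorphism of $\Lambda$ by
\[
\langle d,d'\rangle:=A_d\cdot A_{d'}-p_dq_{d'},\qquad T(A;p,q):=(p\N-A;\,Kp-q,\,p).
\]
The inverse is $T^{-1}(A;p,q)=(q\N-A;\,q,\,Kq-p)$. We have
\begin{equation}\label{eq:serre}
\langle d',Td\rangle=p_d(p_{d'}+q_{d'})-A_d\cdot A_{d'}-p_{d'}p_d=-\langle d,d'\rangle .
\end{equation}
Applying this twice shows that $T$ preserves the form.

Table~\ref{tab:blocks} lists finite sets $B_0,\dots,B_{J-1}\subset\Lambda$, which we call \textbf{blocks}. Define $B_k$ for all $k\in\Z$ by $B_{k+J}=T(B_k)$. Then every $d\in B_k$ has $(p_d,q_d)=(p_k,q_k)$. A \textbf{window} is a union of $J$ consecutive blocks, $\W_k:=B_k\cup\dots\cup B_{k+J-1}$.

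\begin{table}[ht]
\centering\small
\begin{tabular}{|c||c|c|c|}\hline
$M$ & $B_0$ & $B_1$ & $B_2$ (if $J=3$)\\\hline\hline
$\CP^2$ & $(\ell;1,2)$ & $(\ell;2,1)$ & \\\hline
$\CP^1\times\CP^1$ & $(\ell_1;1,1),\ (\ell_2;1,1)$ & $(\ell_1+\ell_2;3,1)$ & \\\hline
$\Bl^1\CP^2$ & $(\ell-e;1,1)$ & $(\ell;2,1)$ & $(2\ell-e;4,1)$\\\hline
$\Bl^2\CP^2$ & $(\ell-e_i;1,1)$ & $(\ell;2,1)$ & $(2\ell-e;3,1)$\\\hline
$\Bl^3\CP^2$ & $(\ell-e_i;1,1)$ & $(\ell;2,1),\ (2\ell-e;2,1)$ & \\\hline
$\Bl^4\CP^2$ & $(\ell-e_i;1,1),\ (2\ell-e;1,1)$ & $(3\ell-e;3,2)$ & \\\hline
\end{tabular}
\caption{The window $\W_0$. Here $\ell$ is the line class, $\ell_1,\ell_2$ are the rulings, $e_i$ runs over the classes of the $j$ exceptional curves of the blowup, and $e=\sum e_i$.}\label{tab:blocks}
\end{table}

\begin{lemma}\label{lem:lattice}\hfill
\begin{enumerate}[label=(\roman*)]
\item The integers $p_k,q_k$ are positive and coprime, and $p_k^2-Kp_kq_k+q_k^2<0$. The ratios $p_k/q_k$, and hence the numbers $h_k$, increase strictly with $k$.
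\item Every element $d$ of a block has $\langle d,d\rangle=-1$. If $d\in B_j$ and $d'\in B_k$ are distinct and $j\le k<j+J$, then $\langle d,d'\rangle=0$.
\item Every window is a basis of $\Lambda$. In particular its classes $A_d$ generate $\Pic M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $(p,q)\mapsto(Kp-q,p)$ preserves coprimality and the form $p^2-Kpq+q^2$, which is negative on the pairs in the table. Negativity forces $pq>0$, and a pair shares an entry with its image, so positivity propagates in both directions. The table gives $p_0/q_0<\dots<p_J/q_J=K-q_0/p_0$. These inequalities propagate because $a\mapsto K-1/a$ is increasing for $a>0$.

(ii) For elements of $\W_0$ both claims are read from the table. Since $T$ preserves the form, only the case $0\le j<J\le k$ remains. There $d'=Td''$ with $d''\in B_{k-J}$ and $0\le k-J<j$, so $\langle d,d'\rangle=-\langle d'',d\rangle=0$ by \eqref{eq:serre}.

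(iii) A window has $b_2(M)+1=\operatorname{rank}\Lambda$ elements. By (ii) its Gram matrix is triangular with determinant $\pm1$. If the matrix $S$ expresses the window in a basis of $\Lambda$, this determinant is an integer multiple of $(\det S)^2$. So $\det S=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Let $d\in B_k$. By Lemma~\ref{lem:lattice}(i) and the equality $\langle d,d\rangle=-1$, Proposition~\ref{prop:criterion} applies to $(A_d;p_k,q_k)$. The resulting curve $C$ has $c_1([C])=[\omega_M]\cdot[C]=p_k+q_k$, as required.
\end{proof}

We denote this curve by $C_d$ and its defining section by $\sigma_d$. For distinct $d,d'$ in one window, Lemma~\ref{lem:lattice} gives $C_d\cdot C_{d'}=\min(p_dq_{d'},p_{d'}q_d)$. By Lemma~\ref{lem:leading}, the point $o$ accounts for all of this intersection. Therefore:
\begin{equation}\label{eq:disjoint}
\text{the curves of a window meet each other, and meet $\N$, only at $o$.}
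\end{equation}

\section{Pencils and the two-stranded inner corners}\label{sec:pencils}

A window has one more element than the rank of $\Pic M$, so its curves satisfy one linear equivalence. We describe the resulting pencil in \S\ref{subsec:pencil} and deduce Theorem~\ref{thm:inner}(a) in \S\ref{subsec:two}.

\subsection{The pencil of a window}\label{subsec:pencil}

Fix a window $\W$. The kernel of $\Lambda\to\Pic M$ is generated by $(0;1,-1)$, which we expand as
\begin{equation}\label{eq:relation}
(0;1,-1)=\sum_{d\in\W}n_d\,d,\qquad n_d\in\Z .
\end{equation}
Applying $\langle d,-\rangle$ and Lemma~\ref{lem:lattice}(ii) gives
\[
n_d=-p_d+\sum_{d'}n_{d'}(p_{d'}q_d-p_dq_{d'}),
\]
where $d'$ runs over the blocks of $\W$ before that of $d$. So $n_d$ depends only on the block of $d$, and $n_d=-p_d<0$ on the first block. Applying $\langle-,d\rangle$ gives $n_d=q_d>0$ on the last block. Since $J\le3$, every block with $n_d<0$ precedes every block with $n_d>0$. Put
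\[
\sigma_\pm:=\prod_{\pm n_d>0}\sigma_d^{|n_d|},\qquad
P:=\sum_{n_d<0}|n_d|\,p_d,\qquad Q:=\sum_{n_d>0}n_d\,q_d .
\]
By \eqref{eq:relation}, the divisors $D_\pm$ of $\sigma_\pm$ have the same class $F$. For $\lambda\in\C^*$ let $F_\lambda$ be the divisor of $\sigma_+-\lambda\sigma_-$.

\begin{prop}\label{prop:pencil}
We have $F\cdot F=PQ$, $\N\cdot F=P+Q+1$ and $\gcd(P,Q)=1$. For every $\lambda\in\C^*$ the section $\sigma_+-\lambda\sigma_-$ is a $(P,Q)$-germ, and one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $F_\lambda$ is a rational unicuspidal curve which meets the curves of $\W$ only at $o$.
\item $F_\lambda=C_d+L$ for some $d\in\W$ with $n_d=0$. Here $L$ is a smooth rational curve with $L\cdot\N=L\cdot C_d=1$ which misses the other curves of $\W$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:relation} we have $\sum_{n_d>0}n_dp_d=P+1$, so $\N\cdot F=\N\cdot D_+=P+Q+1$. Lemma~\ref{lem:lattice}(ii) gives $F\cdot F=D_-\cdot D_+=PQ$, and also
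\[
F\cdot A_d=D_+\cdot C_d=Qp_d\ \text{ if } n_d\le0,\qquad
F\cdot A_d=D_-\cdot C_d=Pq_d\ \text{ if } n_d\ge0 .
\]
Since the $A_d$ generate $\Pic M$, it follows that $\gcd(P,Q)$ divides $F\cdot\N=P+Q+1$. So it is $1$.

Let $d$ lie in the last block occurring in $D_-$. Then $Qp_d=D_-\cdot C_d=Pq_d-|n_d|$, so $p_d/q_d<P/Q$. Likewise, if $d$ lies in the first block occurring in $D_+$, then $Pq_d=D_+\cdot C_d=Qp_d-n_d$, so $p_d/q_d>P/Q$. By Lemma~\ref{lem:leading}, the terms of $\sigma_-$ and $\sigma_+$ of least $v_{P,Q}$-weight are nonzero multiples of $x^P$ and $y^Q$ respectively. Hence $\sigma_+-\lambda\sigma_-$ is a $(P,Q)$-germ. In particular exactly one component of $F_\lambda$ passes through $o$, and it has multiplicity one.

By \eqref{eq:disjoint}, $\phi:=\sigma_+/\sigma_-$ is a morphism $M\smallsetminus\{o\}\to\CP^1$. It is constant on each $C_d\smallsetminus\{o\}\cong\C$, being $0$, $\infty$ or a nowhere vanishing polynomial there. So $F_\lambda$ either contains $C_d$ or meets it only at $o$.

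Suppose that $F_\lambda$ contains no $C_d$. Every component of $F_\lambda$ meets some $C_d$, since the $A_d$ generate $\Pic M$, and so it passes through $o$. Thus $F_\lambda$ is reduced and irreducible. It gives equality in \eqref{eq:adj}, so (i) holds.

Otherwise $F_\lambda=C_d+L$, where $n_d=0$ and $L$ is effective and misses $o$. Then $F_\lambda$ contains no other curve of $\W$, so $L$ misses those curves. Comparing germs at $o$ gives $(p_d,q_d)=(P,Q)$, whence $\N\cdot L=1$. So $L$ is a line in the anticanonical embedding and $L\cdot L=-1$. Finally $L\cdot C_d=L\cdot D_+-L\cdot L=1$, and (ii) holds.
\end{proof}

\subsection{Two strands}\label{subsec:two}

\begin{proof}[Proof of Theorem~\ref{thm:inner}(a)]
Take $\W=B_k\cup B_{k+1}$, so that
\[
D_-=p_k\sum_{d\in B_k}C_d,\qquad D_+=q_{k+1}\sum_{d\in B_{k+1}}C_d .
\]
No $n_d$ vanishes. By Proposition~\ref{prop:pencil}, $C:=F_1$ is a rational $(P,Q)$-unicuspidal curve of index two and self-intersection $PQ$, with $P,Q$ as in \S\ref{subsec:pencil}. Computing $\N\cdot F$ from $D_-$ and from $D_+$ gives
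\[
\frac{P}{\N\cdot F}=\frac{p_k}{s_k}=h_k,\qquad \frac{Q}{\N\cdot F}=\frac{q_{k+1}}{s_{k+1}}=1-h_{k+1}.
\]
Thus $(P/Q,h_k)$ is the $k$th inner corner.

When $J=2$, the classes in each block of Table~\ref{tab:blocks} sum to a rational multiple of $\N$, and $T$ preserves this property. So $F=c\,\N$ for some $c$. Intersecting with $F$ gives $c=PQ/(P+Q+1)=Qh_k$.
\end{proof}

\begin{example}
In $\CP^2$ the curves of $B_2$ and $B_3$ are a conic and a quintic. Five times the conic and twice the quintic span a pencil whose other members have degree $10$ and a $(25,4)$ cusp.
\end{example}

\section{Polynomial curves and the three-stranded inner corners}\label{sec:three}

In this section $J=3$, so $M$ is $\Bl^1\CP^2$ or $\Bl^2\CP^2$. We show in \S\ref{subsec:charts} that the sections of a window, together with $\nu$, are coordinates, and we compute the change of coordinates between adjacent windows. In \S\ref{subsec:curve} we prove Theorem~\ref{thm:inner}(b) by setting these coordinates equal to polynomials in one variable.

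\subsection{Coordinates from a window}\label{subsec:charts}

It is convenient to treat sections as functions. Choose line bundles forming a basis of $\Pic M$, and let $\wh M\to M$ be the fiber product of their duals with the zero sections removed. This is a principal bundle for the torus $G=\operatorname{Hom}(\Pic M,\C^*)$, and a section of a class $A$ is a regular function on $\wh M$ of weight $A$.

A \textbf{monomial} of a window $\W$ is a product of integer powers of $\nu$ and the $\sigma_d$, $d\in\W$, whose total class is zero. It is a rational function on $M$. One example is $\phi=\prod\sigma_d^{n_d}$. Another is $\psi:=\nu\prod\sigma_d^{-c_d}$, where we choose integers $c_d$ with $\N=\sum c_dA_d$. Let $V\subset M$ be the complement of the curves of $\W$, and let $\wh V$ be its preimage in $\wh M$.

\begin{lemma}\label{lem:chart}
The maps $(\phi,\psi)\colon V\to\C^*\times\C$ and $(\nu,(\sigma_d)_{d\in\W})\colon\wh V\to\C\times(\C^*)^{\W}$ are isomorphisms.
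\end{lemma}

\begin{proof}
By Proposition~\ref{prop:pencil}, the fiber of $\phi|_V$ over $\lambda\in\C^*$ is $F_\lambda\smallsetminus\{o\}$ or $L\smallsetminus C_d$. In both cases it is isomorphic to $\C$ and meets $\N$ once, transversely. (In the first case, $o$ contributes $P+Q$ to $\N\cdot F=P+Q+1$.) So $\psi$ restricts to a polynomial of degree one on each fiber, and the first map is bijective.

The second map is $G$-equivariant. The $A_d$ generate $\Pic M$, and the relations among them are the multiples of $\sum n_dA_d=0$. Hence $G$ acts freely on the target, and its orbits there are the level sets of $(\phi,\psi)$. So the second map is bijective as well. A bijective morphism of smooth irreducible complex varieties is an isomorphism.
\end{proof}

Now fix $k$ and put $r:=p_{k-1}=q_{k+2}$. The windows $\W_{k-1}$ and $\W_k$ differ by replacing each $d\in B_{k-1}$ with $Td\in B_{k+2}$. For such $d$ we have
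\begin{equation}\label{eq:numexchange}
d+Td=\alpha\sum_{d'\in B_k}d'+\beta\sum_{d'\in B_{k+1}}d' .
\end{equation}
Here $(\alpha,\beta)=(1,1)$ for $\Bl^2\CP^2$, while for $\Bl^1\CP^2$ it is $(1,2)$, $(1,1)$ or $(2,1)$ according as $k\equiv0,1,2 \pmod 3$. By linearity of $T$ it is enough to check this for $k=0,1,2$, using the following lists of $B_{-1},\dots,B_4$:
\[
\begin{array}{lllllll}
\Bl^1: & (\ell;1,2) & (\ell-e;1,1) & (\ell;2,1) & (2\ell-e;4,1) & (2\ell;5,1) & (5\ell-2e;11,2)\\
\Bl^2: & (\ell;1,2) & (\ell-e_i;1,1) & (\ell;2,1) & (2\ell-e;3,1) & (2\ell-e_i;4,1) & (5\ell-2e;9,2).
\end{array}
\]
Thus $\mu:=\prod_{d'\in B_k}\sigma_{d'}^{\alpha}\prod_{d'\in B_{k+1}}\sigma_{d'}^{\beta}$ is a section of $A_d+A_{Td}=r\N$.

\begin{lemma}\label{lem:exchange}
There are distinct constants $\zeta_d\in\C^*$, $d\in B_{k-1}$, such that after rescaling $\sigma_{Td}$ we have
\[
\sigma_d\,\sigma_{Td}=\nu^r-\zeta_d\,\mu .
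\]
\end{lemma}

\begin{proof}
By \eqref{eq:disjoint}, the function $\nu^r/\mu$ has no zero or pole on $C_d\smallsetminus\{o\}\cong\C$, so it equals a constant $\zeta_d\neq0$ there. Hence $\nu^r-\zeta_d\mu=\sigma_dw$ for a section $w$ of $A_{Td}$. It is nonzero because $\nu^r$ and $\mu$ have different divisors.

Put $p:=p_{k+2}$, so that $Td=(A_{Td};p,r)$. By Lemma~\ref{lem:leading} we have $v_{p,r}(\sigma_{d'})=rp_{d'}$ for all $d'\in\W_{k-1}$. So $v_{p,r}(\sigma_d)=r^2$, and \eqref{eq:numexchange} gives $v_{p,r}(\mu)=r(r+p)=v_{p,r}(\nu^r)$. It follows that $v_{p,r}(w)\ge pr$, and $w$ is a multiple of $\sigma_{Td}$ by the uniqueness in Proposition~\ref{prop:criterion}. The $\zeta_d$ are distinct because the divisors $C_d+C_{Td}$ are.
\end{proof}

\subsection{Three strands}\label{subsec:curve}

\begin{proof}[Proof of Theorem~\ref{thm:inner}(b)]
From now on $P,Q$ are the coprime integers of the theorem, so $P/Q=h_k/(1-h_{k+1})$. Put $v:=v_{P,Q}$ and $c:=Qh_k=P(1-h_{k+1})$. Since $h_k<h_{k+1}$, we have $p_k/q_k<P/Q<p_{k+1}/q_{k+1}$. By Lemma~\ref{lem:leading}, each of our sections has a unique term of least weight. Up to constants these \emph{leading terms} are
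\begin{equation}\label{eq:lead}
\nu\sim xy,\qquad \sigma_d\sim x^{p_d}\ \ (d\in B_{k-1}\cup B_k),\qquad \sigma_d\sim y^{q_d}\ \ (d\in B_{k+1}\cup B_{k+2}).
\end{equation}

\medskip\noindent\emph{Step 1: the degrees.}
For a section $\sigma$ of class $A$, put $z(\sigma):=c\,\N\cdot A-v(\sigma)$. This is the number of zeros which $\sigma$ should have on the desired curve away from its cusp. By \eqref{eq:lead} and the definition of $c$, we have $z(\sigma_d)=0$ for $d\in B_k\cup B_{k+1}$. For $d\in B_{k-1}$ we have
\begin{align*}
a&:=z(\sigma_d)=cs_{k-1}-Qr=Qs_{k-1}(h_k-h_{k-1})>0,\\
b&:=z(\sigma_{Td})=cs_{k+2}-Pr=Ps_{k+2}(h_{k+2}-h_{k+1})>0 .
\end{align*}
Put $m:=z(\nu)=c(K+2)-P-Q$. Since $A_d+A_{Td}=r\N$, we have $a+b=rm$, and so $m>0$.

These numbers are integers once $c$ is. As $cs_k=Qp_k$ and $cs_{k+1}=Pq_{k+1}$, it suffices to see that $\gcd(s_k,s_{k+1})=1$. This gcd divides $p_{k+1}s_k-p_ks_{k+1}=p_{k+1}q_k-p_kq_{k+1}$. The latter is $3$-periodic in $k$, because $(p,q)\mapsto(Kp-q,p)$ has determinant one. By the lists above it equals $1$, except that it equals $2$ for $\Bl^1\CP^2$ and $k\equiv1\pmod 3$. In that case $s_k$ is odd, since $s_1=3$ and $s_{k+3}=8p_k-s_k$.

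\medskip\noindent\emph{Step 2: the curve.}
For each $d\in B_{k-1}$ choose any factorization into polynomials
\[
t^{rm}-\zeta_d=S_d(t)\,S_{Td}(t),\qquad \deg S_d=a,\quad \deg S_{Td}=b,
\]
and put $S_d:=1$ for $d\in B_k\cup B_{k+1}$. We claim that there is a morphism $\wh\gamma\colon\C\to\wh M$ with
\begin{equation}\label{eq:curve}
\nu\circ\wh\gamma=t^m,\qquad \sigma_d\circ\wh\gamma=S_d\quad\text{for all } d\in\W_{k-1}\cup\W_k .
\end{equation}
Lemma~\ref{lem:chart} for $\W_{k-1}$ defines $\wh\gamma$ away from the roots of the $S_d$, $d\in B_{k-1}$. The same lemma for $\W_k$ defines it away from the roots of the $S_{Td}$. By Lemma~\ref{lem:exchange} each of the two maps satisfies all of \eqref{eq:curve}, so they agree where both are defined. Their domains cover $\C$, because $\prod_d(t^{rm}-\zeta_d)$ has no repeated root. This proves the claim.

Projecting to $M$ and extending over $t=\infty$ gives a morphism $\gamma\colon\CP^1\to M$. Note that $o\notin\gamma(\C)$, since $\sigma_d\circ\wh\gamma=1$ for $d\in B_k$. Each section $\sigma$ in \eqref{eq:curve} pulls back to a polynomial of degree $z(\sigma)$.

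\medskip\noindent\emph{Step 3: the cusp.}
To $\nu$ and to each $\sigma_d$, $d\in\W_{k-1}$, attach the vector $[A,i,j]\in\Pic M\oplus\Z^2$, where $A$ is its class and $x^iy^j$ is its leading term. These $b_2(M)+2$ vectors form a basis. Indeed, for $d\in B_{k+1}$ we have
\[
q_d\,[\N,1,1]-[A_d,0,q_d]=[A_{T^{-1}d},\,p_{T^{-1}d},\,0].
\]
So their span contains $[\N,1,1]$ and all $[A_d,p_d,0]$ with $d\in\W_{k-2}$, and these generate by Lemma~\ref{lem:lattice}(iii). Consequently there are monomials $X,Y$ of $\W_{k-1}$ with vectors $[0,1,0]$ and $[0,0,1]$, and they generate all monomials of this window, including $\phi$ and $\psi$. By Lemma~\ref{lem:chart}, the map $(X,Y)$ is injective on $V\smallsetminus\N$, where $V$ is the open set of $\W_{k-1}$.

Put $\tau=1/t$. Since $z$ is additive, $X\circ\gamma$ grows like $t^{z(X)}=t^{-Q}$ as $t\to\infty$. That is, it vanishes to order exactly $Q$ at $\tau=0$. Likewise $Y\circ\gamma$ vanishes to order exactly $P$. On the other hand, substituting $(x,y)=(\tau^Q\xi,\tau^P\eta)$ into the sections in \eqref{eq:lead} gives
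\[
\tau^{-Q}X=\kappa_1\xi+O(\tau),\qquad \tau^{-P}Y=\kappa_2\eta+O(\tau),
\]
with constants $\kappa_1,\kappa_2\ne0$. Both expressions are holomorphic in $(\tau,\xi,\eta)$ near $\{0\}\times(\C^*)^2$. By the implicit function theorem there are holomorphic functions $\xi(\tau),\eta(\tau)$, nonzero at $\tau=0$, such that $X$ and $Y$ take the same values on the arc
\begin{equation}\label{eq:arc}
(x,y)=\big(\tau^Q\xi(\tau),\ \tau^P\eta(\tau)\big)
\end{equation}
as they do on $\gamma$. For small $\tau\ne0$ both arcs lie in $V\smallsetminus\N$, so they coincide.

Thus $\gamma^{-1}(o)=\{\infty\}$, and $\gamma$ has the form \eqref{eq:arc} near this point. The degree of $\gamma$ onto its image divides both $P$ and $Q$, so it is one. Hence $C:=\gamma(\CP^1)$ is a rational curve with a $(P,Q)$ cusp at $o$.

\medskip\noindent\emph{Step 4: the class.}
For $d\in\W_{k-1}$, the section $\gamma^*\sigma_d$ has $z(\sigma_d)$ zeros in $\C$. By \eqref{eq:lead} and \eqref{eq:arc} it vanishes to order $v(\sigma_d)$ at $\infty$. So $C\cdot A_d=c\,\N\cdot A_d$. The $A_d$ generate $\Pic M$, and therefore $[C]=c\,\N=Qh_k\PD[\omega_M]$. Finally, \eqref{eq:adj} gives $C\cdot C-PQ\ge m-1\ge0$.
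\end{proof}

\begin{example}
For $M=\Bl^2\CP^2$ and $k=3$ we have $(P,Q)=(22,5)$, $c=4$, $r=3$ and $m=1$. The construction splits $t^3-\zeta$ into a linear and a quadratic factor. It gives a rational curve in the class $4\N$ with a $(22,5)$ cusp and self-intersection $112$.
\end{example}

\end{document}
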